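\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{GEODESICS OF PSEUDORIEMANNIAN\\ 2-STEP NILPOTENT LIE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cordero and Parker integrated the geodesic equation of a left-invariant
pseudoriemannian metric on a 2-step nilpotent Lie group by dividing the Lie
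algebra into five pieces. We obtain each geodesic from the exponential of one
operator on the undivided algebra. The proof takes a few lines, and it is the
same for every signature and for degenerate and nondegenerate centers.

Their formulas are the components of ours. We remove a hypothesis that they
need and correct one term. Their results on flat groups follow quickly.

\medskip\noindent
MSC: Primary 53C50; Secondary 22E25, 53C22, 53C30.
\end{abstract}

\section{Introduction}

The geodesics of a Riemannian 2-step nilpotent Lie group were found by Kaplan
\cite{K} for groups of $H$-type and by Eberlein \cite{E} in general. Their
method splits the Lie algebra into the center and its orthogonal complement.
It carries over to indefinite metrics with nondegenerate center \cite{Ov}, but
for a degenerate center there is no such splitting. Cordero and Parker
\cite[Theorem 4.11]{CP} overcame this with a decomposition into four
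subspaces, one of which is divided again according to the kernel of an
operator $J$. As they later pointed out \cite[\S3]{CP2}, this last step
requires an assumption on $J$. Guediri \cite{G2} integrated the Lorentzian
equations by treating several cases; see the account in \cite{P}.

Our purpose is to give a short proof of the theorem of Cordero and Parker. It
uses no decomposition of the Lie algebra, no formula for the connection, and
no second-order equation. The idea is to let the analogue of $J$ act on the
whole algebra and never to invert it. The assumption on $J$ then disappears,
and so does the distinction between degenerate and nondegenerate centers.

The tools are well known. Conservation of momentum on a Lie group goes back to
Euler and Arnold \cite{A}. Berestovskii and Zubareva \cite{BZ} use it to write
(sub-)Riemannian geodesics as solutions of a first-order equation, and
Elshafei, Ferreira, S\'anchez, and Zeghib \cite{EFSZ} use it to reprove
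Guediri's completeness theorem \cite{G1} by a growth estimate. A matrix
exponential followed by an area integral is also the familiar description of
normal geodesics in step-two Carnot groups; see \cite{LZ}. Closest to our
argument is the work of Ishikawa and Tarama \cite[\S2.2]{IT}, who show that
the coadjoint orbits are affine and that the reduced geodesic equation is
linear on each. They still split off the center. For a degenerate center they
introduce an auxiliary metric and record the reduced equation in block form,
without integrating it. What we add is the treatment on the undivided algebra
and the single formula that results.

\medskip
In what follows, $N$ is a connected Lie group whose Lie algebra $\n$ satisfies
$[\n,\n]\subseteq\z$, where $\z$ is the center. We fix a nondegenerate
symmetric bilinear form $\ip{\,}{}$ on $\n$, of any signature, and extend it
to a left-invariant metric. Tangent vectors of $N$ are identified with
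elements of $\n$ by left translation.

Section~\ref{defs} introduces the operator and two examples.
Section~\ref{geod} contains the theorem and its proof, and then takes
components to recover the formulas of \cite{CP}. Section~\ref{per} applies the
theorem to periodic geodesics and flat groups. No result of \cite{CP} is used.

Besides the uniqueness of geodesics, we need two textbook facts. The first is
that a Killing field $Y$ satisfies $\ip{\nabla_aY}{a}=0$ for all tangent
vectors $a$ \cite[Ch.~9]{O}. Hence, along any curve $\gamma$,
\begin{equation}\label{kill}
\frac{d}{dt}\ip{\dot\gamma}{Y}=\ip{\nabla_{\dot\gamma}\dot\gamma}{Y}.
\end{equation}
This applies to each right-invariant field on $N$, because its flow consists
of left translations. The second is the Baker--Campbell--Hausdorff formula
$\exp x\,\exp y=\exp(x+y+\half[x,y])$, which has the following standard
consequence.

\begin{lemma}\label{vel}
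Let $X(t)$ be a curve in $\n$, let $\gamma=\exp X$, and let $Y$ be the
right-invariant field with $Y(1)=y$. Then
\[
\dot\gamma=\dot X-\half[X,\dot X],\qquad Y(\gamma)=y-[X,y].
\]
\end{lemma}
\begin{proof}
Differentiate at $s=0$ the identities
\begin{align*}
\gamma(t)^{-1}\gamma(t+s)&=\exp\bigl(X(t+s)-X(t)-\half[X(t),X(t+s)]\bigr),\\
\gamma^{-1}\exp(sy)\,\gamma&=\exp\bigl(sy-s[X,y]\bigr).\qedhere
\end{align*}
\end{proof}

\section{Definitions and Examples}\label{defs}

\begin{definition}
For $w\in\n$, let $K=K_w$ be the endomorphism of $\n$ such that
\[
\ip{Kx}{y}=\ip{w}{[x,y]}\qquad\text{for all }x,y\in\n.
\]
\end{definition}

This is Kaplan's definition of $j$, with all three vectors allowed to range
over $\n$. Plainly $K$ vanishes on $\z$ and takes its values in $\z^\perp$.

The examples below serve only for the comparison with \cite{CP}. Brackets and
inner products of basis vectors not determined by those listed are zero.

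\begin{example}\label{ex5}
Take a basis $f_1,f_2,f_3,z_1,z_2$ with
\[
[f_1,f_2]=z_1,\quad [f_2,f_3]=z_2,\qquad
\ip{f_1}{f_3}=\ip{f_2}{f_2}=\ip{z_i}{z_i}=1.
\]
The metric is Lorentzian and the center is nondegenerate. For $w=z_1+f_1$ we
have $Kf_1=f_2$, $Kf_2=-f_3$, and $Kf_3=0$.
\end{example}

\begin{example}\label{ex7}
Take a basis $v_1,f_1,f_2,f_3,u_1,z_1,z_2$ with
\[
[v_1,f_1]=u_1,\quad [f_2,f_3]=z_1,\quad [f_1,f_2]=z_2
\]
and $\ip{u_1}{v_1}=\ip{f_i}{f_i}=\ip{z_i}{z_i}=1$. The center, spanned by
$u_1,z_1,z_2$, is degenerate. For $w=v_1+z_1+f_2$ we have $Kv_1=f_1$,
$Kf_1=-u_1$, $Kf_2=f_3$, and $Kf_3=-f_2$.
\end{example}

\section{Geodesics}\label{geod}

By left invariance, it is enough to find the geodesics through the identity.

\begin{theorem}\label{main}
Let $w\in\n$ and $K=K_w$. The geodesic with $\gamma(0)=1$ and
$\dot\gamma(0)=w$ is defined on all of\/ $\R$ and is $\gamma=\exp X$, where
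\[
X(t)=p(t)+\half\int_0^t[p,\dot p]\,ds,\qquad p(t)=\int_0^te^{sK}w\,ds.
\]
Its velocity is $\dot\gamma=e^{tK}w=w+KX$.
\end{theorem}
\begin{proof}
Define $\gamma$ by these formulas. Since $X-p$ is central, we have
$[X,\dot X]=[p,\dot p]$ and $KX=Kp$. So Lemma~\ref{vel} gives
\[
\dot\gamma=\dot X-\half[p,\dot p]=\dot p=e^{tK}w=w+Kp=w+KX.
\]
In particular, $\gamma$ has the required initial data. Let $Y$ be the
right-invariant field with $Y(1)=y$. By Lemma~\ref{vel} and the definition of
$K$,
\[
\ip{\dot\gamma}{Y}=\ip{w}{y-[X,y]}+\ip{w}{[X,\,y-[X,y]]}=\ip{w}{y},
\]
which is constant. By \eqref{kill}, $\nabla_{\dot\gamma}\dot\gamma$ is
orthogonal to every right-invariant field. These fields span each tangent
space, so $\nabla_{\dot\gamma}\dot\gamma=0$.
\end{proof}

\begin{corollary}[Guediri \cite{G1}]
The metric of $N$ is geodesically complete.\qed
\end{corollary}

The geodesic equation is now integrated in full generality. To see that the
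result contains the theorem of Cordero and Parker, we translate it into their
notation. They write
\[
\n=\z\oplus\fv,\qquad \z=\fU\oplus\fZ,\qquad \fv=\fV\oplus\fE,
\]
where $\fU=\z\cap\z^\perp$, the null subspace $\fV$ is dually paired with
$\fU$, and $\fU\oplus\fV$, $\fZ$, $\fE$ are mutually orthogonal. Thus
$\z^\perp=\fU\oplus\fE$. We mark components by superscripts and write
$w=u_0+z_0+v_0+e_0$. For $y\in\fv$,
\[
Ky=Ay+By,\qquad Ay\in\fE,\quad By\in\fU.
\]
Since $u_0+e_0\perp\z$, we have $Ky=\operatorname{ad}^\dagger_y(z_0+v_0)$, so
$A$ and $B$ are the two operators of \cite[Definition 4.7]{CP}. Their $J$ is
the restriction of $A$ to $\fE$, which is skewadjoint.

Their assumption is that $\fE=\fE_1\oplus\fE_2$ orthogonally, with
$\fE_1=\ker J$. Then $\fE_2$ is the image of $J$, and $J$ is invertible on it.
Decompose $e_0=e_1+e_2$ and $Av_0=y_1+y_2$ accordingly, and put
\[
x_1=e_1+v_0-J^{-1}y_2,\qquad x_2=e_2+J^{-1}y_2.
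\]

\begin{corollary}[{Cordero and Parker \cite[Theorem 4.11]{CP}}]\label{comp}
Under this assumption, the components $x=X^{\fv}$, $z=X^{\fZ}$, $u=X^{\fU}$
are
\begin{align*}
x(t)&=t\,x_1+(e^{tJ}-I)J^{-1}x_2+\half t^2y_1,\\
z(t)&=t\,z_0+S(t)^{\fZ},\\
u(t)&=t\,u_0+S(t)^{\fU}+\int_0^t\!\!\int_0^sB\dot x(\sigma)\,d\sigma\,ds,
\end{align*}
where $S(t)=\half\int_0^t[x,\dot x]\,ds$. Explicitly,
\begin{align*}
S(t)={}&\half t\bigl[x_1+\half ty_1,(e^{tJ}+I)J^{-1}x_2\bigr]
 +\half\bigl[(e^{tJ}-I)J^{-1}x_2,J^{-1}x_2\bigr]\\
&-\bigl[x_1,(e^{tJ}-I)J^{-2}x_2\bigr]-t\bigl[y_1,e^{tJ}J^{-2}x_2\bigr]
 +\bigl[y_1,(e^{tJ}-I)J^{-3}x_2\bigr]\\
&+\tfrac1{12}t^3[x_1,y_1]
 +\half\int_0^t\bigl[e^{sJ}J^{-1}x_2,e^{sJ}x_2\bigr]\,ds.
\end{align*}
\end{corollary}
\begin{proof}
We have $p^{\fv}=x$, so $X=p+S$. As $K$ vanishes on $\z$, the $\fv$-component
of $\dot p=e^{tK}w$ is $\dot x=e^{tA}(x_1+x_2)$. Since $Ax_1=y_1$ and
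$Ay_1=0$, this equals $x_1+ty_1+e^{tJ}x_2$. The $\z$-component of
$\dot p=w+Kp$ is $u_0+z_0+Bx$. Integrating from $0$ gives $x$, $z$, and $u$.

To expand $S$, write $x=q+h-c$ with $q=tx_1+\half t^2y_1$, $c=J^{-1}x_2$, and
$h=e^{tJ}c$. By bilinearity,
\[
[x,\dot x]=\frac{d}{dt}\bigl([q,h+c]+[h-c,c]\bigr)-2[x_1+ty_1,h]
 +\half t^2[x_1,y_1]+[h,\dot h].
\]
Now integrate, using $\int_0^th\,ds=(e^{tJ}-I)J^{-2}x_2$ and
$\int_0^ts\,h\,ds=te^{tJ}J^{-2}x_2-(e^{tJ}-I)J^{-3}x_2$.
\end{proof}

\begin{remark}
In \cite{CP} and \cite[Theorem 3.5]{CP2}, the term $-t[y_1,e^{tJ}J^{-2}x_2]$
is printed without $J^{-2}$. The factor is needed. In Example~\ref{ex7} the
assumption holds, with $y_1=f_1$, $x_2=f_2$, and $J^2=-I$ on $\fE_2$. The
printed formula there differs from $S(t)$ by $-2t\cos t\;z_2$, so it gives the
wrong initial velocity. All the other terms agree with ours.
\end{remark}

\begin{example}
In Example~\ref{ex5}, the operator $J$ is nilpotent and nonzero, so the
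assumption fails. Theorem~\ref{main} still applies, and gives
\[
X(t)=t\,f_1+\frac{t^2}{2}f_2-\frac{t^3}{6}f_3
 +\Bigl(t+\frac{t^3}{12}\Bigr)z_1-\frac{t^5}{120}z_2.
\]
\end{example}

\section{Periodic Geodesics and Flat Groups}\label{per}

From here on $N$ is simply connected, so $\exp$ is a diffeomorphism. An
element $\phi$ \emph{translates} a geodesic $\gamma$ by $\omega$ if
$\phi\gamma(t)=\gamma(t+\omega)$ for all $t$. The following criterion extends
one of Eberlein \cite[(4.3)]{E}.

\begin{corollary}\label{trans}
Let $\gamma$ be as in Theorem~\ref{main} and let $\gamma(\omega)=\exp\xi$.
Then $\exp\xi$ translates $\gamma$ by $\omega$ if and only if
$e^{\omega K}w=w$, and this holds if and only if $K\xi=0$.
\end{corollary}
\begin{proof}
The geodesics $\gamma(\omega)\gamma(t)$ and $\gamma(t+\omega)$ start at the
same point, with velocities $w$ and $e^{\omega K}w=w+K\xi$.
\end{proof}

The flat groups of \cite[Theorem 3.15]{CP} are those with
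$[\n,\n]\subseteq\fU$ and $\fE=\{0\}$; equivalently,
$[\n,\n]\subseteq\z^\perp\subseteq\z$. Their flatness and their geodesic
connectedness \cite[Corollary 4.14]{CP} can be seen together.

\begin{corollary}\label{flat}
If $[\n,\n]\subseteq\z^\perp\subseteq\z$, then the geodesics through $1$ are
$\exp(tw+\half t^2K_ww)$, and $w\mapsto\exp(w+\half K_ww)$ is an isometry of
the pseudoeuclidean space $\n$ onto $N$.
\end{corollary}
\begin{proof}
All brackets and all vectors $K_xy$ lie in $\fU=\z^\perp$, which is central
and null. Hence $K_w^2=0$ and $[p,\dot p]=0$, which gives the geodesics.
Adding an element of $\fU$ to $x$ or to $y$ does not change $K_xy$. Therefore
$w\mapsto w+\half K_ww$ has the inverse $\xi\mapsto\xi-\half K_\xi\xi$. By
Lemma~\ref{vel}, the differential of our map at $w$ sends $y$ to
\[
y+\half\bigl(K_yw+K_wy-[w,y]\bigr).
\]
The added term is null, and it is orthogonal to $y$ by the definition of $K$.
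\end{proof}

For a lattice $\Gamma$ in $N$, the \emph{period spectrum} of
$\Gamma\backslash N$ consists of the $\omega>0$ by which nontrivial elements of
$\Gamma$ translate unit-speed geodesics. Cordero and Parker
\cite[Theorem 6.25]{CP} showed that for these flat groups it can be computed
from $\log\Gamma$. Write $|\xi|=|\ip{\xi}{\xi}|^{1/2}$.

\begin{corollary}
If $[\n,\n]\subseteq\z^\perp\subseteq\z$, then the period spectrum of\/
$\Gamma\backslash N$ is
\[
\bigl\{\,|\xi| : \xi\in\log\Gamma,\ |\xi|\ne0,\ \xi\perp[\xi,\n]\,\bigr\}.
\]
\end{corollary}
\begin{proof}
The last condition says that $K_\xi\xi=0$. For such a $\xi$, the curve
$\exp(t\xi/|\xi|)$ is a unit-speed geodesic by Corollary~\ref{flat}, and
$\exp\xi$ translates it by $|\xi|$.

Conversely, let $\exp\xi\in\Gamma$ translate by $\omega>0$ a unit-speed
geodesic starting at $\exp\eta$. Put $\xi'=\xi+[\xi,\eta]$. Then the conjugate
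$\exp\xi'$ translates by $\omega$ a geodesic starting at $1$, with velocity
$w$ say, where $|w|=1$. By Corollary~\ref{flat},
$\xi'=\omega w+\half\omega^2K_ww$, so $\xi$, $\xi'$, and $\omega w$ agree
modulo $\fU$. Corollary~\ref{trans} gives $K_w\xi'=0$, whence $K_\xi\xi=0$ and
$K_ww=0$. Thus $\omega=|\xi'|$. Finally $|\xi'|=|\xi|$, because $[\xi,\eta]$
is null and orthogonal to $\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V. I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de
Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides
parfaits, \emph{Ann. Inst. Fourier} \textbf{16} (1966) 319--361.

\bibitem{BZ} V. Berestovskii and I. Zubareva, Pontryagin maximum principle,
(co)adjoint representation, and normal geodesics of left-invariant
(sub-)Finsler metrics on Lie groups, arXiv:1906.05511.

\bibitem{CP} L. A. Cordero and P. E. Parker, Pseudoriemannian 2-step nilpotent
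Lie groups, arXiv:math/9905188.

\bibitem{CP2} L. A. Cordero and P. E. Parker, Lattices and periodic geodesics
in pseudoriemannian 2-step nilpotent Lie groups, \emph{Int. J. Geom. Methods
Mod. Phys.} \textbf{5} (2008) 79--99; arXiv:0802.3771.

\bibitem{E} P. Eberlein, Geometry of 2-step nilpotent groups with a left
invariant metric, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{27} (1994)
611--660.

\bibitem{EFSZ} A. Elshafei, A. C. Ferreira, M. S\'anchez, and A. Zeghib, Lie
groups with all left-invariant semi-Riemannian metrics complete,
arXiv:2308.16513.

\bibitem{G1} M. Guediri, Sur la compl\'etude des pseudo-m\'etriques
invariantes \`a gauche sur les groupes de Lie nilpotents, \emph{Rend. Sem.
Mat. Univ. Politec. Torino} \textbf{52} (1994) 371--376.

\bibitem{G2} M. Guediri, Lorentz geometry of 2-step nilpotent Lie groups,
\emph{Geom. Dedicata} \textbf{100} (2003) 11--51.

\bibitem{IT} G. Ishikawa and D. Tarama, Stability analysis for the
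pseudo-Riemannian geodesic flows of step-two nilpotent Lie groups,
arXiv:2506.01058.

\bibitem{K} A. Kaplan, Riemannian nilmanifolds attached to Clifford modules,
\emph{Geom. Dedicata} \textbf{11} (1981) 127--136.

\bibitem{LZ} H.-Q. Li and Y. Zhang, Sub-Riemannian geometry on some step-two
Carnot groups, arXiv:2102.09860.

\bibitem{O} B. O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, New
York, 1983.

\bibitem{Ov} G. P. Ovando, Naturally reductive pseudo Riemannian 2-step
nilpotent Lie groups, arXiv:0911.4067.

\bibitem{P} P. E. Parker, Pseudoriemannian nilpotent Lie groups,
arXiv:math/0604298.

\end{thebibliography}

\end{document}
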